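# How many refinements connect two domino tilings?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Freire, Klivans, Milet and Saldanha proved that two domino tilings of a cubiculated 3-manifold with the same flux are joined by flips and trits after enough refinements. If they also have the same twist, flips alone suffice. Bounding the number of refinements was left open. We determine its worst-case order in both cases. For flips and trits, an absolute constant suffices. For flips alone the number is $\Theta(n)$ for regions with $n$ cubes, and $\Theta(\log n)$ for regions in $\mathbb R^3$, even topological balls.

## 1. Introduction

As in [3], a *region* $R$ is a finite cubical complex that is a connected oriented 3-manifold, possibly with boundary. Every interior edge lies in four cubes. The cubes are properly coloured black and white, with equally many of each colour. We write $|R|$ for the number of cubes. A *region in $\mathbb R^3$* is a region made of cubes of the standard grid.

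A *tiling* partitions the cubes into adjacent pairs, called dominoes. A *flip* retiles two dominoes forming a $2\times2\times1$ slab. A *trit* retiles three mutually perpendicular dominoes in a $2\times2\times2$ block, and is positive or negative according to its chirality. *Refinement* cuts each cube into $5^3$ cubes and each domino into $5^3$ dominoes parallel to it. We write $R^{(k)}$ and $t^{(k)}$ for the $k$-th refinements.

### Previous results

The *twist* was introduced by Milet and Saldanha [1, 2]. It was extended to all regions in [3], together with a homological invariant, the *flux*.

**Theorem A** (Freire–Klivans–Milet–Saldanha [3, Theorem 1]). *Let $t_0,t_1$ be tilings of a region.*

1. *$t_0^{(k)}$ and $t_1^{(k)}$ are joined by flips and trits for some $k$ if and only if $t_0,t_1$ have the same flux.*
2. *They are joined by flips for some $k$ if and only if $t_0,t_1$ have the same flux and twist.*

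We also use the following facts from [3]. Both kinds of connectivity persist under refinement. The twist difference of two tilings with equal flux lies in a cyclic group, which is $\mathbb Z$ for a ball. It is unchanged by refinement and by flips, and a trit changes it by the sign of the trit.

Theorem A gives no bound on $k$. The 2025 survey of Klivans and Saldanha [4, §4.2] says:

> "Although the authors believe the number to be quite small, it remains an open problem to even bound the number of refinements needed."

Some refinement is necessary, since no finite set of local moves works for all contractible regions (Pak and Yang [7]). The other positive results concern special shapes. Flips and trits connect the tilings of a cylinder with two floors [1]. For cylinders over a regular disk, tilings of equal twist are joined by flips after adding a number of floors that depends only on the disk (Saldanha [5]). Every tiling of a box with sides at least 2 admits a flip or a trit (Hartarsky, Lichev and Toninelli [6]).

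### New results

**Theorem 1.** *There is an absolute constant $K$ such that, for every region and any two tilings $t_0,t_1$ with the same flux, $t_0^{(K)}$ and $t_1^{(K)}$ are joined by flips and trits.*

Let $\rho(n)$ be the least $k$ such that $t_0^{(k)}$ and $t_1^{(k)}$ are joined by flips whenever $t_0,t_1$ have the same flux and twist and tile a region with at most $n$ cubes. Define $\rho_{\mathbb R^3}(n)$ in the same way for regions in $\mathbb R^3$.

**Theorem 2.** *We have $\rho(n)=\Theta(n)$ and $\rho_{\mathbb R^3}(n)=\Theta(\log n)$. The second lower bound is attained by topological balls.*

So the expectation in [4] holds for flips and trits, in the sense of a uniform bound, and fails for flips. The constant $K$ is a maximum over a finite list of local configurations, and we do not compute it. Whether flips and trits connect the tilings of a box without any refinement remains open.

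The key idea comes from Milet's thesis [1]: the twist is a self-linking number of the curves formed by two tilings. (See [8] for the relation with helicity.) The twist is therefore a quadratic function of the tiling. For the upper bounds, we move along a straight line in the space of flows and store the excess twist in small movable gadgets, like the "boxed jewels" of [1]. For the lower bounds, we build regions in which the quadratic function is essentially $xy$. Flips cannot pass between the two branches of a hyperbola $xy=\text{const}$.

Throughout, $C$ and all implied constants are absolute.

## 2. The twist as a quadratic form

The dual complex $R^*$ has a vertex for each cube of $R$. It has an edge, a square and a 3-cube for each interior face, interior edge and interior vertex, respectively. The cubes of $R$ at the vertices of a cell of $R^*$ form a box, which we call the *box of that cell*. (For very small tori, where such a box could be glued to itself, refine once first.)

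Orient edges from white to black, so that a tiling is a 1-chain. Two tilings have the same flux exactly when their difference is the boundary of an integral 2-chain. Chains are real unless stated otherwise, and norms refer to their coefficients.

For a 2-chain $S$, a 1-chain $f$ and a vertex $p$, set
$$\bar S(p)=\sum_{\sigma\ni p}S(\sigma)\,\vec n_\sigma,\qquad \bar f(p)=\sum_{e\ni p}f(e)\,\vec e .$$
Here $\vec n_\sigma$ is the unit normal of the oriented square $\sigma$, and $\vec e$ is the unit direction of $e$. Define
$$\ell(S,f)=\frac14\sum_p \bar S(p)\cdot\bar f(p).$$
A square meets at most eight edges perpendicular to it, so
$$|\ell(S,f)|\le 2\|S\|_1\|f\|_\infty. \tag{1}$$

A flip changes a tiling by the boundary of one square. A trit changes it by the boundary of three squares meeting at one of the two unused corners of its block; at least one of these corners belongs to $R$ [3, §3]. Summing these squares along a path of flips and trits gives the 2-chain *swept* by the path. The *charge* of the path is the number of positive trits minus the number of negative trits.

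**Lemma 3.**

1. *$\ell(S,\partial S')=\ell(S',\partial S)$ for all 2-chains $S,S'$.*
2. *$\ell(\partial c,t)=0$ for every 3-chain $c$ and every tiling $t$.*
3. *With a suitable global sign convention, a path from $t$ to $t'$ that sweeps $S$ has charge $\frac12\ell(S,t+t')$.*

*Proof.* (1) It suffices to consider two squares $\sigma,\sigma'$ at a common vertex $p$. Parallel squares contribute nothing. Otherwise, choose coordinates in which their normals are $+z$ and $+y$. Let them extend from $p$ in the $x$-directions $\epsilon,\epsilon'\in\{\pm1\}$. Then $p$ contributes $\epsilon'/4$ to $\ell(\sigma,\partial\sigma')$ and $-\epsilon/4$ to $\ell(\sigma',\partial\sigma)$. If $\epsilon'=-\epsilon$, these agree. If $\epsilon'=\epsilon$, the squares share an edge, and its other endpoint cancels the contribution of $p$ in both sums.

(2) Let $c$ be a single cube. Put $\chi(p)=1$ for white $p$ and $\chi(p)=-1$ for black $p$. A vertex $p$ of $c$ contributes $\chi(p)/4$ if its domino leaves $c$, and $-\chi(p)/4$ otherwise. Each of these two sets of vertices is balanced, so the sum is zero.

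(3) By (1), the expression is additive under concatenation of paths. It vanishes for a flip, since the dominoes at the four vertices lie in the swept square.

For a trit, take the block $\{0,1\}^3$ with the origin white and unused. Let $S$ be the sum of the three squares at the origin, with normals $e_1,e_2,e_3$. Then $\partial S=\pm(t'-t)$. Each of the six dominoes of the trit contributes $-1/4$ to $\ell(S,t+t')$. The domino at the origin leaves the block and is counted twice, contributing $-1/2$. So the expression equals $\pm1$. It is invariant under rotations and under exchanging the colours, and it changes sign when the move is reversed. Hence it is the sign of the trit, up to a global convention. ∎

For a boundary $v=\partial S$, put
$$q(v)=\ell(S,v).$$
By Lemma 3(1), this does not depend on the choice of $S$. For boundaries $v,w$ we also get
$$q(v)-q(w)=\ell(E,v+w)\qquad\text{whenever }v-w=\partial E. \tag{2}$$

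Call $R$ *framed* if it has an orientation-preserving cubical immersion into the standard grid of $\mathbb R^3$. Chains can then be translated by $\delta\in\{\pm\frac14\}^3$. An edge perpendicular to a square at one of its vertices crosses that square for exactly one $\delta$. Hence $\ell(S,f)=\frac14\sum_\delta S\cdot(f+\delta)$, where the dot is the intersection number. If $R$ is also topologically embedded in $S^3$, this gives
$$q(v)=\frac14\sum_\delta \operatorname{Lk}(v,v+\delta). \tag{3}$$
Thus Lemma 3(3) extends the writhe formula of [1].

The definitions of $\ell$ and $q$, formulas (1)–(3), and the next lemma do not require $R$ to be balanced. Let $R_s$ be obtained by cutting each cube of $R$ into $s^3$ cubes.

**Lemma 4.** *Suppose that $s$ is odd or that $R$ is framed. There are integral chain maps $\pi$ from $R_s^*$ to $R^*$ and $\iota$ from $R^*$ to $R_s^*$, and an integral chain homotopy $D$, such that*
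$$\pi\iota=\mathrm{id},\qquad \mathrm{id}-\iota\pi=\partial D+D\partial,\qquad \ell(\iota S,\iota f)=\ell(S,f).$$
*On 1-chains,*
$$\|\iota f\|_\infty=\|f\|_\infty,\qquad \|\pi f\|_\infty\le s^2\|f\|_\infty,\qquad \|Df\|_1\le Cs^2\|f\|_1 .$$
*Every boundary $v$ in $R_s^*$ with $\|v\|_\infty\le1$ satisfies*
$$|q(v)-q(\pi v)|\le Cs^7|R|. \tag{4}$$

*Proof.* The map $\pi$ sends each small cube to the cube containing it, and sends collapsed cells to zero. The map $\iota$ sends each cube to its central small cube if $s$ is odd. If $s$ is even, it uses the small cube with least coordinates in the frame. It sends each higher cell to the subdivided cell spanned by the images of its vertices.

At an interior vertex of a subdivided edge, $\overline{\iota f}$ is parallel to the edge and $\overline{\iota S}$ is perpendicular to it. At the image of a vertex, both vectors are unchanged. This proves $\ell(\iota S,\iota f)=\ell(S,f)$.

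A small cell and its image under $\iota\pi$ both lie in the box of the cell onto which it projects. Subdivided boxes have contractible dual complexes, so $D$ can be built inside these boxes by induction on dimension. On vertices use shortest paths. On an edge we must then fill a loop of length $O(s)$ in a box, which takes $O(s^2)$ squares.

Finally, $v-\iota\pi v=\partial Dv$ and $\|Dv\|_1\le Cs^5|R|$. So (4) follows from (1) and (2). ∎

Note that $\pi(t^{(k)})=t$, because the dominoes crossing the middle of a refined domino have signed count one.

## 3. Flips and trits

A *flow* is an integral 1-chain $f$ in $R^*$ with $\|f\|_\infty\le3$ and $\sum_{e\ni p}f(e)=1$ at every vertex $p$. Every tiling is a flow.

**Lemma 5.** *One can assign to each flow $f$ a tiling $\tau(f)$ of $R^{(4)}$ with the following properties.*

1. *$\pi\tau(f)=f$.*
2. *The dominoes crossing a face of $R$ depend only on the value of $f$ on that face. They do not touch one another, and they lie at distance more than $100$ from the edges of the face.*
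3. *The dominoes inside a cube of $R$ depend only on the values of $f$ on its faces.*
4. *Each cube of $R$ contains a $2\times2\times2$ block at a corner, and an adjacent such block called its* pocket. *Both are tiled by parallel dominoes, independently of $f$.*

*Proof.* Identify a refined cube with $\{-312,\dots,312\}^3$. The cells with a zero coordinate form the centre, six half-axes and twelve *walls*. The remaining cells form eight octants.

Divide each octant into $2\times2\times2$ blocks, indexed by $\{1,\dots,156\}^3$ counting from the centre. Divide each wall, and each quadrant of each face, into $2\times2$ squares in the same way. Say that the square with index $(a,a)$ has *label* $a$.

*Crossing dominoes.* A face of $R$ shares a cube with at most ten other faces. We can therefore give each interior face three labels from $\{2,4,\dots,66\}$, with no label repeated on any cube. Fix one quadrant of each interior face. On the face dual to $e$, place $|f(e)|$ crossing dominoes in distinct squares of this quadrant carrying its labels. Each square offers both orientations, so we can make the signed count equal to $f(e)$. This gives (1) and (2).

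A refined cube has one more cell of its own colour than of the other. So what remains of each cube is balanced. We tile it by a rule depending only on its crossing dominoes.

*The central planes.* Tile the path that runs straight from $(0,0,0)$ to $(312,0,0)$, then to $(312,312,0)$, and ends at $(312,312,1)$. Tile the other five half-axes, and the line of cells $(311,y,0)$ with $1\le y\le312$, along their lengths. Tile each remaining wall square by two dominoes.

Call an octant cell that is already covered a *hole*. There are at most 19 holes, including one with label 156. They are balanced, so at most nine have each colour.

*Balancing the octants.* Order the octants so that consecutive ones share a wall. A domino in this wall can be replaced by two dominoes, one entering each octant. This creates two holes of opposite colours, and we may choose which octant receives which colour. At most nine such operations on each of the seven walls make the holes in every octant balanced. Perform them in squares with distinct labels from $\{67,\dots,129\}$.

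*Tiling an octant.* The holes of an octant have distinct labels. Pair the black holes with the white ones. For a pair with labels $a,b$, follow straight lines of blocks from the first hole to
$$(a,a,a),\quad (b,a,a),\quad (b,b,a),\quad (b,b,b),$$
and then to the second hole. Every block on this route has at least two coordinates in $\{a,b\}$. So different routes are disjoint.

Reduce each route to a simple path. Put one domino across each pair of consecutive blocks, so that every block on the path loses one black and one white cell. The two lost cells are adjacent or antipodal, and in both cases the other six cells can be tiled. Tile all unused blocks by dominoes parallel to a fixed axis.

In an octant without the label 156, the blocks $(156,156,156)$ and $(155,156,156)$ are never used. This gives (4). ∎

A *replacement of size $L$* retiles a union $B$ of dominoes, where $B$ is isomorphic to a cubiculated ball in $[0,L]^3$. Its *charge* is the twist difference of the two tilings of $B$.

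**Lemma 6.** *For each $L$, the replacements of size $L$ have bounded charge. There is also a number $\kappa(L)$ such that, after $\kappa(L)$ or more refinements, each of them is realized by a path of flips and trits inside $B$ with the same charge. If the charge is zero, flips suffice.*

*Proof.* There are finitely many balls in $[0,L]^3$, each with finitely many tilings. All tilings of a ball have the same flux. Apply Theorem A to each pair of tilings and take the maximum. ∎

In particular, charges add when replacements are combined inside a larger ball.

**Proof of Theorem 1.** Write $t_1-t_0=\partial S$ with $S$ integral. As $\theta$ runs from 0 to 1, round the coefficients of $\theta S$ to nearest integers, changing one coefficient at a time. This gives integral chains
$$0=S_0,\ S_1,\ \dots,\ S_T=S .$$
Consecutive chains differ by one oriented square, and $\|S_i-\theta_iS\|_\infty\le\frac12$ for some $\theta_i\in[0,1]$. Put
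$$f_i=t_0+\partial S_i=(1-\theta_i)t_0+\theta_it_1+\partial(S_i-\theta_iS).$$
Each edge lies in at most four squares. So $\|f_i\|_\infty\le3$, and $f_i$ is a flow. Consider the sequence
$$t_0^{(4)}\ \to\ \tau(f_0)\ \to\ \tau(f_1)\ \to\ \cdots\ \to\ \tau(f_T)\ \to\ t_1^{(4)}. \tag{5}$$

The first arrow consists of one replacement in the box of each domino of $t_0$. The last arrow is similar. A middle arrow changes the tiling only in the box of one square, minus the cells of the dominoes crossing the boundary of that box. This is a box with isolated dents, hence a ball.

All these replacements have size 1250. By Lemma 6 we may take $K=4+\kappa(1250)$. ∎

## 4. Upper bounds for flips

**Proposition 7.** *Let $t_0,t_1$ be tilings with the same flux and twist of a region with $n$ cubes. They are joined by flips after at most*
$$\log_5\big(n+|q(t_1-t_0)|\big)+C$$
*refinements.*

*Proof.* Write $v=t_1-t_0$.

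*Step 1: the total charge of (5) can be made zero.* By Theorem A, for some $h\ge K$ a path of flips joins $t_0^{(h)}$ to $t_1^{(h)}$. Let it sweep $U$, and construct (5) from $S=\pi U$. Realize (5) in $R^{(h)}$ by Lemma 6, and let $U'$ be the swept chain.

The first and last arrows sweep chains that project to zero. A middle arrow sweeps a chain whose projection is a multiple of one square and has boundary $f_{i+1}-f_i$. That projection is therefore $S_{i+1}-S_i$.

Hence $\pi U'=\pi U$ and $\partial U'=\partial U$, which gives $U'-U=\partial D(U'-U)$. By Lemma 3 the two paths have the same charge, namely zero.

*Step 2: the partial charges are small.* Now realize (5) in $R^{(K)}$. Let $U_i$ be the swept chain and $c_i$ the charge, up to $\tau(f_i)$. By Lemma 4,
$$U_i=\iota S_i+D\partial U_i+\partial DU_i=\theta_i\,\iota S+E_i+\partial DU_i,\qquad \|E_i\|_1=O(n).$$
Put $\lambda=\ell(\iota S,t_0^{(K)})$. Lemma 3, together with (1) and (2), gives
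$$c_i=\ell(U_i,t_0^{(K)})+\tfrac12q(\partial U_i)=\theta_i\lambda+\tfrac12\theta_i^2q(v)+O(n).$$
The same computation for the whole path gives $0=\lambda+\frac12q(v)+O(n)$. Therefore
$$|c_i|\le \tfrac18|q(v)|+O(n). \tag{6}$$

*Step 3: moving charge between pockets.* The $3\times3\times2$ box has tilings of twist $1$ and $-1$ relative to its parallel tiling [1]. So for $j\ge1$, a cube of side $2\cdot5^j$ tiled by parallel dominoes can be retiled with any charge $c$ satisfying $|c|\le5^j$. Fix one such tiling for each $c$, using the parallel tiling for $c=0$. We say that a cube tiled in this way *holds* $c$.

Let $C_0\ge1$ bound the charges of the replacements in (5), and fix $j$ with $5^j\ge2C_0$. In $R^{(4+j)}$, the following are replacements of bounded size and charge zero:

* **(i)** a replacement of (5), combined with putting the opposite of its charge into an empty pocket inside its ball (the last arrow of (5) is read backwards);
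* **(ii)** a change in the contents of the pockets of two adjacent cubes that preserves their sum.

Choose one cube of $R$, and call its corner block the *store*. The moves (ii) and the middle moves (i) leave the store unchanged. We remove it from their balls, which remain balls. These moves are then available however the store is tiled.

*Step 4: using the store.* Let $Q_0$ be the pocket next to the store. Take nested cubes $Q_0\supset Q_1\supset\dots\supset Q_k$, each five times smaller than the previous one, with a common corner on the face shared with the store. Next to $Q_k$ there is a row of $5^k$ cubes congruent to it, running through the store.

If $Q_i$ holds $\pm1$, we can retile it so that $Q_{i+1}$ holds $\pm1$ and the rest of $Q_i$ is parallel. In $R^{(5+j+i)}$ this is a replacement of bounded size and charge zero. In $R^{(4+j+k)}$, the same is true of moving $\pm1$ one step along the row into an empty cube.

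The row therefore works as a stack. It can hold any integer of absolute value at most $5^k$, as units of one sign. To deposit a unit of the opposite sign, withdraw one unit and cancel the pair by (ii). In this way we can empty all the pockets into the store, nearest pockets first.

Start from $t_0$. Perform the first arrow of (5) using (i), and empty the pockets. Then perform each middle arrow using (i), emptying the pocket each time. We reach $\tau(f_T)$ with $-c_T$ in the store.

Starting from $t_1$ and performing the last arrow backwards, we reach the same state, because the total charge is zero.

By (6), the store is large enough once $5^k\ge C(n+|q(v)|)$. By Lemma 6, every replacement used becomes a path of flips in $R^{(k+C)}$. ∎

**The upper bounds in Theorem 2.** Let $v=t_1-t_0$. There are at most $3n$ squares in $R^*$, and each column of the boundary matrix has Euclidean norm 2. By Cramer's rule and Hadamard's inequality, $\partial S=v$ has a real solution with $\|S\|_\infty\le 2^{3n}\sqrt n$. By (1), $|q(v)|\le C^n$. Hence $\rho(n)=O(n)$.

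If $R\subset\mathbb R^3$, we may compute $q(v)$ in a large box containing $R$. The cycles of $v$ have total length at most $n$, so they can be filled there with $O(n^2)$ squares. Hence $|q(v)|=O(n^2)$ and $\rho_{\mathbb R^3}(n)=O(\log n)$. ∎

## 5. An obstruction

**Proposition 8.** *Let $P$ be a framed region, not necessarily balanced, with $n$ cubes. Suppose that $W\ge n$ and that $\alpha$ is a linear functional on the real 1-boundaries of $P^*$ such that*
$$\alpha(v)=0\quad\Longrightarrow\quad |q(v)|\le W\|v\|_\infty^2. \tag{7}$$
*Let $\gamma$ be an integral boundary with $\|\gamma\|_\infty\le1$. Then some subdivision $R$ of $P$, with $|R|=O(n)$, has tilings $t_+,t_-$ of equal flux and twist with the following property. If $t_+^{(k)}$ and $t_-^{(k)}$ are joined by flips, then*
$$|q(\gamma)|\le C\,5^{7k}\,W.$$

*Proof.* For even $s$, let $u$ be the tiling of $P_s$ by vertical dominoes that stay inside the cubes of $P$. The vector $\bar u(p)$ is vertical, and it alternates in sign around each horizontal square. So $\ell(S,u)=0$ for every $S$.

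Let $t$ be a tiling with the same flux as $u$. By Lemma 3 and (2), every path from $t$ to $t'$ has charge
$$\tfrac12q(t'-u)-\tfrac12q(t-u). \tag{8}$$

On $P_2$, the chains $u\pm\iota\gamma$ are flows. The tilings $\tau(u\pm\iota\gamma)$ project to $\pm\gamma$ in $P^*$. By Lemma 4 they have the same flux as $u$. By Theorem 1, their $K$-th refinements are joined by flips and trits. Since $q(\gamma)=q(-\gamma)$, formulas (4) and (8) show that this path has charge $O(n)$.

After a bounded number of further refinements, the $8n$ pockets of one of the two tilings can together hold this charge. We obtain tilings $t_\pm$ of a subdivision $R$ with $|R|=O(n)$. They have equal flux and twist, and they still project to $\pm\gamma$.

Suppose that a path of flips joins $t_+^{(k)}$ to $t_-^{(k)}$ in $R^{(k)}=P_s$, where $s=O(5^k)$. By (8), $q(t-u)$ is constant along the path. By (4), each projection $v=\pi(t-u)$ along the path satisfies
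$$q(v)=q(\gamma)+O(s^7n),\qquad \|v\|_\infty\le s^2 .$$

These projections run from $\gamma$ to $-\gamma$, and consecutive ones differ by the boundary of at most one square. So some convex combination $w$ of two consecutive projections has $\alpha(w)=0$. By (1) and (2), we still have $q(w)=q(\gamma)+O(s^7n)$. But (7) gives $|q(w)|\le Ws^4$. ∎

We will obtain $P$ by *thickening*. Take a finite connected subcomplex of the cubical grid, or of its pullback under an immersion. Subdivide it by a factor of 3, and call the result $X$. Let $P$ be the union of the grid-sized cubes centred at the vertices of $X$.

Every small cell has a vertex interior to the least original cell containing it. So a small cell belongs to $X$ whenever all its vertices do, and $P^*=X$.

Around a vertex of $P$, the cubes that are present form a down-set in $\{0,1\}^3$ after suitable reflections. The boundary of $P$ is thus locally a graph over a diagonal plane. Hence $P$ is a framed manifold, and it is homotopy equivalent to $X$.

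## 6. Balls in $\mathbb R^3$ that need $\Omega(\log n)$ refinements

Fix a large integer $m$. Let $Z$ be the lattice path in the $(r,z)$-plane that starts at $(2m,0)$ and runs alternately up and down the columns
$$\{r\}\times[0,m],\qquad r=2m,\dots,3m,$$
with a unit step between consecutive columns. Put
$$A_1=\{(x,y,z):(\max(|x|,|y|),z)\in Z\},\qquad \Delta_1=[-2m,2m]^2\times\{0\}.$$
Then $\Sigma_1=\Delta_1\cup A_1$ is an embedded disc, consisting of a flat cap and a long pleated annulus. Let $\Sigma_2=\Delta_2\cup A_2$ be its image under the map $(x,y,z)\mapsto(3m-x,z,y)$. Directly from the coordinates:

* $A_1$ and $A_2$ are disjoint.
* $A_2$ meets $\Sigma_1$ in a copy of $Z$ inside $[0,m]^2\times\{0\}$, which is interior to $\Delta_1$. The symmetric statement holds for $A_1$ and $\Sigma_2$.
* $\Delta_1\cap\Delta_2=[m,2m]\times\{0\}\times\{0\}$.

So $\Gamma=\Sigma_1\cap\Sigma_2$ is an arc, and $\Sigma_1\cup\Sigma_2$ is contractible. Subdivide and thicken it to get $X$ and $P$. Then $P$ is a compact contractible polyhedral 3-manifold in $\mathbb R^3$, hence a ball, and $|P|=O(m^3)$.

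Orient the two discs. Every boundary in $X$ equals $\partial S$ for a unique 2-chain $S$. Assume that $\|\partial S\|_\infty\le1$, and call the coefficients of $S$ *heights*. Heights change by at most 1 across an edge not on $\Gamma$. This has three consequences.

* **(a)** Squares touching $\partial\Sigma_i$ have height at most 1 in absolute value.
* **(b)** Heights vary by $O(m)$ on each cap. Indeed, each channel between two columns of $Z$ is open at one end. So any two squares of a cap are joined by a path of length $O(m)$ that does not cross $\Gamma$.
* **(c)** Two squares of $\Sigma_i$ with a common vertex have heights within $O(1)$ of each other if that vertex is off $\Gamma$, and within $O(m)$ in any case. On the annulus, one avoids crossing $\Gamma$ by walking round the axis.

Let $a_i$ be the height of a fixed square of $\Delta_i$. Let $S_i$ be the chain equal to $S$ on $A_i$ and to the constant $a_i$ on $\Delta_i$. By (b), the chain $E=S-S_1-S_2$ is supported on the caps and has coefficients $O(m)$. By Lemma 3(1),
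$$q(\partial S)=q(\partial S_1)+q(\partial S_2)+2\ell(S_1,\partial S_2)+2\ell(E,\partial S)-\ell(E,\partial E).$$

Write $\beta(\sigma,\sigma')=\ell(\sigma,\partial\sigma')$. This is symmetric and bounded. It vanishes unless $\sigma$ and $\sigma'$ are perpendicular and share a vertex. We now estimate the terms.

*The terms containing $E$.* By (1), $\ell(E,\partial S)=O(m^3)$. Each cap is flat, so only the $O(m)$ pairs of squares along $\Delta_1\cap\Delta_2$ contribute to $\ell(E,\partial E)$. Hence that term is also $O(m^3)$.

*The terms $q(\partial S_i)$.* By symmetry of $\beta$,
$$q(\partial S_i)=-\frac12\sum_{\sigma,\sigma'\subset\Sigma_i}\beta(\sigma,\sigma')\big(S_i(\sigma)-S_i(\sigma')\big)^2+\sum_{\sigma\subset\Sigma_i}S_i(\sigma)^2\,\ell(\sigma,\partial\Sigma_i).$$
The second sum is $O(m)$ by (a).

For the first sum, call a vertex *exceptional* if it lies on the rim of $\Delta_i$, or lies on $\Gamma$ at a point where $\Sigma_i$ is not flat. The latter points correspond to corners of $Z$. So there are $O(m)$ exceptional vertices, and each contributes $O(m^2)$ by (b) and (c). Each of the other $O(m^3)$ vertices contributes $O(1)$. Thus $q(\partial S_i)=O(m^3)$.

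*The cross term.* The cycle $\partial S_2$ lies in $A_2$, which meets $\Sigma_1$ only in the interior of $\Delta_1$. So $\ell(S_1,\partial S_2)=a_1\ell(\Delta_1,\partial S_2)$.

Altogether,
$$q(\partial S)=2a_1\,\ell(\Delta_1,\partial S_2)+O(m^3). \tag{9}$$
Therefore (7) holds with $\alpha=a_1$ and $W=O(m^3)$.

Each subdivided annulus consists of $N=3m(m+2)$ rings of squares. Give the rings the heights $1,\dots,N$, starting from $\partial\Sigma_i$, and give both caps the height $N$. The boundary $\gamma$ of this chain consists of $N$ disjoint circles in each annulus.

Each circle in $A_2$ crosses $\Delta_1$ once, perpendicularly, and all of them cross in the same direction. So $\ell(\Delta_1,\partial S_2)=\pm2N$, and (9) gives
$$|q(\gamma)|=4N^2+O(m^3)\ge m^4 .$$

By Proposition 8, there is a ball in $\mathbb R^3$ with $O(m^3)$ cubes that needs at least $\frac17\log_5m-C$ refinements. Hence $\rho_{\mathbb R^3}(n)=\Omega(\log n)$. ∎

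## 7. Regions that need $\Omega(n)$ refinements

We use the nested solid tori of Smale's solenoid [10], with a flat structure in which all the layers are congruent.

Let $V\subset\mathbb R^3$ be a standard solid torus. The $(2,1)$ torus curve is unknotted. So there is a compactly supported diffeomorphism $F$ of $\mathbb R^3$ such that $F(V)$ lies in the interior of $V$ and winds twice round it. Put
$$V_i=F^i(V)\quad(i\in\mathbb Z),\qquad Y=V_0\setminus\operatorname{int}V_1,$$
and fix a point $p\in\operatorname{int}Y$.

We use the relative $h$-principle for open manifolds [9, §7.2], in the following form.

> Let $M$ be an open 3-manifold, and let $A\subset M$ be a closed set such that no component of $M\setminus A$ has compact closure. If a fibrewise isomorphism $TM\to T\mathbb R^3$ is the differential of an immersion near $A$, then some immersion $M\to\mathbb R^3$ agrees with that immersion near $A$.

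Take $M=\mathbb R^3\setminus\{p\}$ and $A=\mathbb R^3\setminus\operatorname{int}Y$. Prescribe the identity near $\mathbb R^3\setminus\operatorname{int}V_0$, and $F^{-1}$ near $V_1$. The map $d(F^{-1}):\mathbb R^3\to GL_3^+(\mathbb R)$ is homotopic to the constant identity matrix, so a cutoff gives the required fibrewise isomorphism. We obtain an immersion $\varphi:M\to\mathbb R^3$ with the prescribed values.

For $m\ge1$, divide $\mathbb R^3$ into the pieces
$$Y_{-1}=\mathbb R^3\setminus\operatorname{int}V_0,\qquad Y_i=F^i(Y)\quad(0\le i<m),\qquad Y_m=V_m .$$
Use the identity on $Y_{-1}$, the map $\varphi\circ F^{-i}$ on $Y_i$ for $0\le i<m$, and $F^{-m}$ on $Y_m$. Near $\partial V_i$, both adjacent definitions equal $F^{-i}$. So these maps form an immersion of $\mathbb R^3$ minus the points $F^i(p)$, $0\le i<m$.

Let $B$ be a small open ball around $p$. Let $G$ be a fixed large closed ball with the sets $F^i(B)$, $0\le i<m$, removed. Then $G$ is simply connected.

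Pull back a sufficiently fine cubical grid under the immersion, and take the cubes that meet $G$. The mesh can be chosen independently of $m$, since there are only three types of piece. Subdivide and thicken to get $X\supset G$ and a framed region $P$ with $|P|=O(m)$. As a topological space $P$ lies in $\mathbb R^3$, so (3) applies. The translations in (3) are taken in the pulled-back structure.

Let $v$ be a boundary in $X$ with $\|v\|_\infty\le1$. We split it into bounded cycles.

First assign each edge to a piece that it meets. The part of $v$ assigned to the pieces outside $V_i$ has its boundary near the torus $\partial V_i$, with total coefficient zero. Close it up along a fixed spanning tree of the grid near that torus. Taking successive differences gives
$$v=v_{-1}+v_0+\dots+v_m .$$
Here $v_i$ is a cycle near $Y_i$, it depends linearly on $v$, and $\|v_i\|_1=O(1)$.

For $i<m$, the cycle $v_i$ lies outside $V_{i+2}$. Let $x_i$ be its linking number with the core of $V_{i+2}$. For $j\ge0$, the cycle $v_j$ lies inside $V_{j-1}$. Let $y_j$ be its winding number there. Put $x_m=y_{-1}=0$.

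The map $F$ preserves linking numbers and carries the grid of each middle piece to that of the next. Up to powers of $F$, only finitely many configurations of nearby pieces occur. Hence $x_i$ and $y_j$ are $O(1)$, and
$$\operatorname{Lk}(v_i,v_j+\delta)=O(1)\qquad\text{for }|i-j|\le2 .$$
For $j\ge i+3$, the core of $V_{j-1}$ winds $2^{j-i-3}$ times round $V_{i+2}$. So
$$\operatorname{Lk}(v_i,v_j+\delta)=\operatorname{Lk}(v_j,v_i+\delta)=2^{j-i-3}x_iy_j .$$
The sum of $2^{j-i-3}|x_iy_j|$ over the pairs with $j\le i+2$ is $O(m)$. Therefore (3) gives
$$q(v)=4\Big(\sum_i2^{-i-3}x_i\Big)\Big(\sum_j2^jy_j\Big)+O(m).$$
Thus (7) holds with $\alpha(v)=\sum_j2^jy_j$ and $W=O(m)$.

Finally, let $\gamma=\gamma'+F^m(\gamma'')$. Here $\gamma'$ is a fixed simple grid loop in $G\setminus V$ that links $V$ once, and $\gamma''$ is a fixed simple loop of the standard grid that winds once round the interior of $V$. Both $\gamma'$ and $F^m(\gamma'')$ are loops of $X$ contained in $G$. Since $G$ is simply connected, $\gamma$ is an integral boundary in $X$.

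The two loops have linking number $\pm2^m$, and their self-linking terms in (3) do not depend on $m$. So
$$|q(\gamma)|=2^{m+2}+O(1).$$

By Proposition 8, there is a region with $O(m)$ cubes that needs at least $\frac17\log_5(2^m/m)-C$ refinements. Hence $\rho(n)=\Omega(n)$. This completes the proof of Theorem 2. ∎
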